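\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[Engel-like conditions and nilpotent normal subgroups]{Engel-like conditions in fixed points and\\ nilpotent normal subgroups of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite abelian group acting coprimely on a profinite group $G$, and let $X$ be the union of the centralizers $C_G(B)$ with $A/B$ cyclic.

Suppose that for any $x,y\in X$ there are positive integers $d_1,\dots,d_n$ such that $[y,x^{d_1},\dots,x^{d_n}]=1$. We prove that $G$ has a nilpotent closed normal subgroup with locally finite quotient. This weakens the hypotheses and strengthens the conclusion of two theorems of Acciarri and Silveira, who obtained local virtual nilpotency.

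For finite groups we deduce bounds that do not depend on the number of generators.
\end{abstract}

\maketitle

\section{Introduction}

Subgroups of profinite groups are taken to be closed, and generation is topological, unless we use the word ``abstract''. A group has a property locally if all its finitely generated subgroups have it, and virtually if some subgroup of finite index has it. Zelmanov, building on work of Wilson \cite{W}, proved that torsion profinite groups are locally finite \cite{Z2}.

Commutators are left-normed, and $[y,_nx]$ means $[y,x,\dots,x]$ with $n$ copies of $x$. An element $x$ is Engel in $G$ if for each $y\in G$ some $[y,_nx]$ is trivial. A group is $n$-Engel if it satisfies the law $[y,_nx]=1$. Wilson and Zelmanov \cite{WZ} showed that a profinite group consisting of Engel elements is locally nilpotent. Bastos and Shumyatsky \cite{BS} showed that it is locally virtually nilpotent if every element has an Engel power. Here and below, powers have positive integer exponents.

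A finite group $A$ acts coprimely on a profinite group $G$ if it acts by continuous automorphisms and $|A|$ is prime to the order of every finite continuous quotient of $G$. Put $A^{\#}=A\setminus\{1\}$. When $A$ is noncyclic abelian, it is often enough to impose conditions of the above kind on the centralizers $C_G(a)$, $a\in A^{\#}$. This was shown for torsion in \cite{S} and for the Engel condition in \cite{ASS}. Acciarri and Silveira \cite[Theorems 1.3 and 1.5]{AS} then proved the following.

\begin{theorem}\label{AS}
Let $q$ be a prime and $A$ an elementary abelian $q$-group acting coprimely on a profinite group $G$. Then $G$ is locally virtually nilpotent in each of these cases:
\begin{enumerate}
\item $|A|=q^2$ and, for all $a\in A^{\#}$, every element of $C_G(a)$ has a power that is Engel in $G$;
\item $|A|=q^3$ and, for all $a\in A^{\#}$, every element of $C_G(a)$ has a power that is Engel in $C_G(a)$.
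\end{enumerate}
\end{theorem}

An Engel sink of $x$ in $G$ is a set that, for each $y\in G$, contains $[y,_nx]$ for all large $n$. Khukhro and Shumyatsky \cite{KS3} later extended the result of \cite{ASS} in another direction.

\begin{theorem}
Let an elementary abelian group $A$ of order $q^2$ act coprimely on a profinite group $G$. If for all $a\in A^{\#}$ every element of $C_G(a)$ has a countable Engel sink in $G$, then $G$ is finite-by-(locally nilpotent).
\end{theorem}

The nilpotency in all these results is local, as it is in the recent papers \cite{KS4,MS}. Our aim is to obtain a global conclusion from a weaker hypothesis. By a \emph{word of Engel type} we mean a word
$$w(y,x)=[y,x^{d_1},\dots,x^{d_n}],$$
where $n,d_1,\dots,d_n$ are positive integers. For a finite abelian group $A$ acting on $G$, let $\B$ be the set of subgroups $B\le A$ with $A/B$ cyclic, and put
$$X_A(G)=\bigcup_{B\in\B}C_G(B).$$

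\begin{theorem}\label{main}
Let $A$ be a finite abelian group acting coprimely on a profinite group $G$. Suppose that for any $x,y\in X_A(G)$ there is a word $w$ of Engel type, depending on $x$ and $y$, such that $w(y,x)=1$. Then $G$ has a nilpotent closed normal subgroup $N$ such that $G/N$ is locally finite.
\end{theorem}

If $A$ is elementary abelian of order $q^2$, then $X_A(G)$ is the union of the $C_G(a)$, $a\in A^{\#}$. If it is elementary abelian of order $q^3$, then any two elements of $X_A(G)$ lie in a common $C_G(a)$, $a\in A^{\#}$. So Theorem \ref{main} contains both parts of Theorem \ref{AS}. In comparison with part (1), the element $y$ runs only over fixed points, and the exponents may depend on $y$ and differ from one another.

The converse of Theorem \ref{main} also holds, since every element of a nilpotent normal subgroup is Engel. Pairs from different centralizers cannot be left out of the hypothesis. Indeed, for odd $p$, conjugation by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ gives a four-group acting on the first congruence subgroup of $SL_2(\mathbb Z_p)$, and the centralizers of all three involutions are abelian.

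The theorem allows powers and sinks to be combined.

\begin{corollary}\label{sinks}
In either part of Theorem \ref{AS}, replace ``is Engel'' by ``has a countable Engel sink''. Then $G$ has a nilpotent closed normal subgroup with locally finite quotient.
\end{corollary}

It also has a quantitative consequence for finite groups.

\begin{corollary}\label{finite}
Let $w$ be a word of Engel type and $A$ a finite abelian group acting coprimely on a finite group $G$. If $w(y,x)=1$ for all $x,y\in X_A(G)$, then $G^e$ is nilpotent of class at most $c$, where $e$ and $c$ depend only on $w$ and $|A|$.
\end{corollary}

In \cite[Corollaries 1.4 and 1.6]{AS}, where $w=[y,_nx^d]$, the bounds depend also on the number of generators of $G$. Both results follow from Corollary \ref{finite} and the solution of the restricted Burnside problem. The case $A=1$ of Corollary \ref{finite} is covered by work of Burns and Medvedev \cite{BM}.

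The passage from local to global structure does not involve automorphisms.

\begin{theorem}\label{global}
Every locally virtually nilpotent profinite group has a nilpotent closed normal subgroup with locally finite quotient.
\end{theorem}

The next corollary sharpens the local nilpotency theorems of \cite{WZ,ASS,KS4,MS}.

\begin{corollary}\label{centre}
If $G$ is a locally nilpotent profinite group, then $G/Z_c(G)$ is locally finite for some integer $c$.
\end{corollary}

In a recent preprint, Peng and Yang \cite[Theorem 1.1]{PY} prove that every torsion profinite group has finite exponent. Their theorem is used only for the following consequence.

\begin{corollary}\label{law}
Under the hypothesis of Theorem \ref{main}, $G^e$ is nilpotent for some positive integer $e$. Moreover, every profinite Engel group is $n$-Engel for some $n$.
\end{corollary}

Section 2 collects the Lie-theoretic tools. Section 3 proves Theorem \ref{main} and Corollaries \ref{sinks} and \ref{finite}, using Theorem \ref{global} and the classification of finite simple groups. Section 4 gives an independent proof of Theorem \ref{global} and deduces the remaining corollaries.

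We use two standard facts on coprime actions freely. Fixed points in a quotient by an invariant normal subgroup are images of fixed points. If $V$ is abelian, then $V=\sum_{B\in\B}C_V(B)$.

We also use Baire's theorem in two forms. If a profinite group is covered by countably many closed sets, then one of them contains a coset of an open subgroup. Consequently, a profinite group that is the union of an ascending sequence of closed subgroups equals one of them.

\section{Associated Lie algebras}

A Lie algebra is called PI if it satisfies a nonzero polynomial identity. The identity can be chosen multilinear, so this property survives extension of scalars. We need a theorem of Zelmanov \cite{Z3}, a theorem of Bahturin and Zaicev \cite{BZ}, and \cite[Lemma 5]{KS1}.

\begin{theorem}\label{Z}
A PI Lie algebra generated by a finite set, all commutators in which are ad-nilpotent, is nilpotent.
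\end{theorem}

\begin{theorem}\label{BZ}
Let a finite soluble group $A$ act on a Lie algebra $L$ over a field in which $|A|\neq0$. If $C_L(A)$ is PI, then so is $L$.
\end{theorem}

\begin{lemma}\label{act}
Let $J$ be a nilpotent subalgebra of a Lie algebra $L$, generated by a finite set all commutators in which are ad-nilpotent in $L$. Then $[L,J,\dots,J]=0$ when $J$ is repeated sufficiently often.
\end{lemma}

The next lemma isolates the eigenvector argument of \cite{KS1}, which is also used in \cite{AS}.

\begin{lemma}\label{lie}
Let $L=\bigoplus_{i\ge1}L_i$ be a graded PI Lie algebra generated by the finite-dimensional space $L_1$. Let a finite abelian group $A$, of order nonzero in the ground field, act on $L$ preserving the grading. If all elements of $C_{L_i}(B)$ are ad-nilpotent for all $i$ and all $B\in\B$, then $L$ is nilpotent.
\end{lemma}

\begin{proof}
By Theorem \ref{Z} and Lemma \ref{act}, the subalgebra generated by $C_{L_i}(B)$ acts nilpotently on $L$. So the hypothesis survives extension of scalars, and we may assume the field algebraically closed. Choose a basis of $L_1$ consisting of common eigenvectors for $A$. Every nonzero commutator in these vectors is a homogeneous common eigenvector. It is fixed by the kernel of the corresponding character, which belongs to $\B$, and so it is ad-nilpotent. Now apply Theorem \ref{Z}.
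\end{proof}

Let $G$ be a finitely generated pro-$p$ group and $D_i$ the terms of its $p$-dimension series. They form a base of neighbourhoods of $1$ and satisfy $[D_i,D_j]\le D_{i+j}$ and $D_i^p\le D_{pi}$. Commutation makes $\bigoplus D_i/D_{i+1}$ a Lie algebra over $\mathbb F_p$, and $L_p(G)$ denotes its subalgebra generated by $D_1/D_2$. If $\bar x$ is the image of $x\in D_i$ in degree $i$, then the image of $x^p$ in degree $pi$ acts as $(\ad\bar x)^p$.

If $L_p(G)$ is nilpotent, then $G$ is $p$-adic analytic \cite{L}, and so embeds in some $GL_k(\mathbb Z_p)$ \cite[Theorem 7.19]{DDMS}. The following lemma is the standard combination of \cite[Theorem 1]{WZ} with Theorem \ref{BZ}; see the proof of \cite[Lemma 3.1]{AS}.

\begin{lemma}\label{pi}
Let a finite abelian group $A$ act coprimely on a pro-$p$ group $G$. If a nontrivial word vanishes on a product of cosets of an open subgroup of $C_G(A)$, then $L_p(G)$ is PI.
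\end{lemma}

For the lower central series we use the usual linearization.

\begin{lemma}\label{linear}
Suppose that a subgroup $C$ of a profinite group $R$ satisfies the law $w=[y,x^{d_1},\dots,x^{d_n}]=1$. Then the subring of $\bigoplus\gamma_i(R)/\gamma_{i+1}(R)$ formed by the images of the $C\cap\gamma_i(R)$ satisfies
$$d_1\cdots d_n\sum_{\sigma\in S_n}[y,x_{\sigma(1)},\dots,x_{\sigma(n)}]=0.$$
\end{lemma}

\begin{proof}
Start with $w(y,x_1\cdots x_n)$ and apply the operations $v\mapsto v\,(v|_{x_i=1})^{-1}$ for $i=1,\dots,n$. The result is a law of $C$ that becomes the trivial word when any variable is deleted. It is therefore a product of commutators each involving all the variables \cite[Chapter 3, \S3]{N}. Its part of weight $n+1$ is the displayed polynomial. On homogeneous elements, the longer commutators take values of higher degree.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollaries \ref{sinks} and \ref{finite}}

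We call the hypothesis of Theorem \ref{main} condition (E). It passes to $A$-invariant subgroups and to quotients by $A$-invariant normal subgroups. Every finite subset of $G$ lies in a finitely generated $A$-invariant subgroup. Since there are only countably many words of Engel type, Baire's theorem gives such words vanishing on cosets.

To compute on a coset, given $b,h,g_1,\dots,g_n$, put $b_0=b$, $h_0=h$ and
\begin{equation}\label{rec}
b_s=[b_{s-1},g_s],\qquad h_s=[b_s,h_{s-1}][h_{s-1},g_s].
\end{equation}
The identity $[uv,g]=[u,g][u,g,v][v,g]$ gives $[bh,g_1,\dots,g_s]=b_sh_s$. In particular, taking $g_s=x^{d_s}$,
\begin{equation}\label{hn}
w(b,x)=w(bh,x)=1\quad\text{implies}\quad h_n=1.
\end{equation}

We begin with pro-$p$ groups.

\begin{proposition}\label{prop}
A pro-$p$ group $G$ satisfying {\rm(E)} is locally virtually nilpotent.
\end{proposition}

\begin{proof}
We may assume that $G$ is finitely generated. By Baire's theorem in $C_G(A)\times C_G(A)$ and Lemma \ref{pi}, the algebra $L=L_p(G)$ is PI.

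Let $B,B'\in\B$, and let $\bar x\in C_{L_i}(B)$ be represented by $x\in C_G(B)\cap D_i$. Baire's theorem in $C_G(B')$ gives an element $b$, an integer $j_0$ and a word $w=[y,x^{d_1},\dots,x^{d_n}]$ such that $w(bh,x)=1$ for all $h\in C_G(B')\cap D_{j_0}$. Let $t_s$ be the largest power of $p$ dividing $d_s$. Then $g_s=x^{d_s}\in D_{it_s}$ and $b_s\in D_{it_s+1}$.

Take $h\in C_G(B')\cap D_j$ with $j\ge j_0$, and put $k_s=j+i(t_1+\dots+t_s)$. Induction using \eqref{rec} shows that
$$h_s\in D_{k_s},\qquad h_s\equiv[h,g_1,\dots,g_s]\pmod{D_{k_s+1}}.$$
By \eqref{hn}, the operator $(\ad\bar x)^{t_1+\dots+t_n}$ annihilates $C_{L_j}(B')$ for all $j\ge j_0$. As $\B$ is finite, some power of $\ad\bar x$ annihilates $L_j$ for all large $j$. Since $\ad\bar x$ raises degrees, it is nilpotent. Hence $L$ is nilpotent by Lemma \ref{lie}.

Thus $G$ is a linear $p$-adic analytic group. Let $\mathfrak g$ be its Lie algebra over $\mathbb Q_p$. The Lie algebra of $C_G(B)$ is $C_{\mathfrak g}(B)$. Fix $x\in X_A(G)$ and $B'\in\B$, and let $C$ be the identity component of $C_G(B')$ in the Zariski topology. It is an open subgroup of $C_G(B')$.

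By Baire's theorem, some word $w(y,x)=[y,x^{d_1},\dots,x^{d_n}]$ vanishes for all $y$ in a coset of an open subgroup of $C$. That coset is Zariski dense in $C$, so $w(y,x)=1$ for all $y\in C$. Differentiating at $y=1$, we find that $\prod_s((\Ad x)^{d_s}-1)$ annihilates $C_{\mathfrak g}(B')$. These subspaces span $\mathfrak g$ as $B'$ varies, so a power of $\Ad x$ is unipotent.

Taking $x=\exp(p^ku)$ with $k$ large, we see that every $u\in C_{\mathfrak g}(B)$, $B\in\B$, is ad-nilpotent. The algebra $\bigoplus_i\gamma_i(\mathfrak g)t^i\subseteq\mathfrak g\otimes\mathbb Q_p[t]$ is PI because $\mathfrak g$ has finite dimension. By Lemma \ref{lie} it is nilpotent. So $\mathfrak g$ is nilpotent and $G$ is virtually nilpotent.
\end{proof}

\begin{proposition}\label{pronil}
A pronilpotent group $G$ satisfying {\rm(E)} is locally virtually nilpotent.
\end{proposition}

\begin{proof}
Assume that $G$ is finitely generated. For each pair $B,B'\in\B$ there is a word $w_{B,B'}$ of Engel type that vanishes for all $(x,y)$ in an open coset of $C_G(B)\times C_G(B')$. Let $\pi$ be the finite set of primes dividing $|A|$, the index of one of these cosets, or an exponent in one of these words. Let $R$ be the Hall $\pi'$-subgroup of $G$. Projecting onto this direct factor gives
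\begin{equation}\label{uniform}
w_{B,B'}(y,x)=1\quad\text{for all }x\in C_R(B),\ y\in C_R(B').
\end{equation}
By Proposition \ref{prop} it suffices to prove that $R$ is nilpotent.

Suppose not. Put $\Lambda_i=\gamma_i(R)/\gamma_{i+1}(R)$. Then $\Lambda=\bigoplus\Lambda_i$ is a Lie algebra over $\mathcal O=\prod_{p\notin\pi}\mathbb Z_p$, and each $\Lambda_i$ is a nonzero finitely generated $\mathcal O$-module. Since $\Lambda_{i+1}=[\Lambda_i,\Lambda_1]$, the annihilators of the $\Lambda_i$ form an ascending chain of proper ideals. Choose a maximal ideal $\mathfrak m$ containing them all. By Nakayama's lemma every component of $L=\Lambda/\mathfrak m\Lambda$ is nonzero, so $L$ is not nilpotent.

All primes in $\pi$ are invertible in the field $\mathcal O/\mathfrak m$. By averaging and coprimeness, $C_{L_i}(B)$ is the image of $C_R(B)\cap\gamma_i(R)$. Hence \eqref{uniform} gives $[\bar y,_n\bar x]=0$ for homogeneous $\bar x\in C_L(B)$ and $\bar y\in C_L(B')$, with one $n$ serving for all $B,B'$. So every such $\bar x$ is ad-nilpotent. By Lemma \ref{linear}, applied to $C_R(A)$, and Theorem \ref{BZ}, the algebra $L$ is PI. This contradicts Lemma \ref{lie}.
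\end{proof}

Call a profinite group \emph{semisimple} if it is a Cartesian product of nonabelian finite simple groups. Say that it has \emph{finite length} if it has a finite characteristic series with pronilpotent or semisimple factors.

Finite nilpotent groups, finite semisimple groups and finite $\pi$-groups form formations, so their residuals commute with taking quotients. Thus, if all finite quotients of $G$ have a normal series with a fixed finite pattern of such factors, iterated residuals give a characteristic series of $G$ with the same pattern. In particular, $G$ has finite length exactly when the generalized Fitting heights $h^*$ of its finite quotients are bounded.

We quote four results.

\begin{theorem}\label{quoted}\
\begin{itemize}
\item[(a)] {\rm(\cite{S}; see \cite[Theorem 1.1]{AS})} If an elementary abelian group $A$ of order $q^2$ acts coprimely on a profinite group $G$ and $C_G(a)$ is torsion for all $a\in A^{\#}$, then $G$ is locally finite.
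\item[(b)] {\rm(\cite[Theorems 1--3]{W})} A torsion profinite group involves only finitely many primes. If $p$ is odd, a profinite group with torsion Sylow $p$-subgroups has a finite characteristic series whose factors are pro-$p$, pro-$p'$ or semisimple.
\item[(c)] {\rm(\cite{KS2})} If a finite soluble group $Q$ acts coprimely on a finite group $K$, then $h^*(K)$ is bounded in terms of $|Q|$ and $h^*(C_K(Q))$.
\item[(d)] {\rm(\cite{J} and the classification)} Only finitely many nonabelian finite simple groups satisfy a given nontrivial law.
\end{itemize}
\end{theorem}

We also use three consequences of the classification for a nonabelian finite simple group $S$: the group $\mathrm{Out}(S)$ is soluble, every coprime group of automorphisms of $S$ is cyclic, and $|S|$ is divisible by $3$ or $5$.

\begin{lemma}\label{layers}
Let $G$ satisfy {\rm(E)}, let $M$ be an $A$-invariant normal subgroup, and let $x\in X_A(G)$.
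\begin{enumerate}
\item If $M$ is pronilpotent, there is $m\ge1$ such that, for every prime $p$, the $p$-part of $x^m$ centralizes the Hall $p'$-subgroup of $M$.
\item If $M$ is semisimple, a power of $x$ centralizes $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $V=M/M'$ additively. For $B\in\B$ the subgroups
$$\{v\in C_V(B): v(x^{k!}-1)^k=0\},\qquad k=1,2,\dots,$$
form an ascending sequence, which covers $C_V(B)$ by (E). So one of them is $C_V(B)$. Hence $(x^m-1)^k=0$ on $V$ for some $m,k$. For each prime $r$, therefore, $x^m$ acts as an $r$-element on the Sylow $r$-subgroup of $V$. For $p\ne r$ its $p$-part centralizes that subgroup, and by coprimeness it centralizes the Sylow $r$-subgroup of $M$.

(2) Write $M=\prod_{i\in I}S_i$ with $S_i$ simple. The kernel of each projection $M\to S_i$ is open in $M$, so the orbits of $x$ on $I$ are finite.

For $B\in\B$ let $I_B$ consist of those $i$ for which $N_B(S_i)$ centralizes $S_i$. These sets cover $I$. Indeed, $N_A(S_i)/C_A(S_i)$ is cyclic, a faithful character of it extends to $A$, and we can take for $B$ the kernel of the extension. For a $B$-orbit $O\subseteq I_B$, the centralizer $\Delta_O$ of $B$ in $\prod_{i\in O}S_i$ projects isomorphically onto each $S_i$, $i\in O$. Put $M_B=\prod_O\Delta_O\le C_M(B)$.

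By Baire's theorem in $M_B\times M_B$, all but finitely many $\Delta_O$ satisfy a common nontrivial law. Theorem \ref{quoted}(d) shows that the orders $|S_i|$ are bounded. It remains to bound the lengths of the orbits of $x$ on $I$.

By Baire's theorem in $M_B$, a word $w(y,x)=[y,x^{d_1},\dots,x^{d_n}]$ vanishes for all $y\in bH$, where $b$ has finite support and $H$ is the product of all but finitely many $\Delta_O$. Choose a finite $x$-invariant set $I_0\subseteq I$ containing the support of $b$ and the omitted orbits. Let $O\subseteq I_B$ be a $B$-orbit disjoint from $I_0$, and let $1\ne h\in\Delta_O$. Projecting away from $I_0$ gives $w(h,x)=1$.

Put $d=d_1+\dots+d_n$. The element $w(h,x)$ is a product of conjugates $(h^{\pm1})^{x^j}$, $0\le j\le d$, in which $j=d$ occurs exactly once. Hence $Ox^d$ is contained in $\bigcup_{0\le j<d}Ox^j$. This union is therefore $x$-invariant, and it has at most $d|A|$ elements. Only finitely many $O$ were excluded and $\B$ is finite, so the orbit lengths are bounded.
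\end{proof}

\begin{proposition}\label{length}
A group $G$ of finite length satisfying {\rm(E)} is locally virtually nilpotent.
\end{proposition}

\begin{proof}
Let $F$ be the largest pronilpotent normal subgroup of $G$, and let $x\in X_A(G)$. Apply Lemma \ref{layers} to each factor of a series witnessing finite length. We obtain a power $z$ of $x$ such that, for each $p$, its $p$-part $z_p$ centralizes every chief factor of a finite quotient of $G$ that is not a $p$-group.

In a finite group, a normal subgroup centralizing all such chief factors has a normal Sylow $p$-subgroup, as follows by induction on factoring out a minimal normal subgroup. Hence $z_p\in O_p(G)$ for every $p$, and $z\in F$. So $C_{\bar G}(B)$ is torsion for all $B\in\B$, where $\bar G=G/F$.

This implies that $\bar G$ is locally finite, by induction on $|A|$. If $A$ is cyclic, then $1\in\B$ and we use \cite{Z2}. Otherwise, induction applied to the action of $A/\langle a\rangle$ shows that $C_{\bar G}(a)$ is torsion for each $a\in A^{\#}$. Theorem \ref{quoted}(a) then applies to an elementary abelian subgroup of $A$ of rank two.

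If $K$ is a finitely generated $A$-invariant subgroup of $G$, then $K\cap F$ is open in $K$ and hence finitely generated. By Proposition \ref{pronil} it is virtually nilpotent, and so is $K$.
\end{proof}

It remains to establish finite length. Baer's theorem on Engel elements, used in \cite{AS}, is not available here because the exponents depend on $y$. We first work without automorphisms. Write $(\mathrm E_0)$ for (E) with $A=1$, so that the hypothesis concerns all pairs of elements. This condition passes to all closed sections.

\begin{lemma}\label{coprime}
Let $G$ satisfy $(\mathrm E_0)$, let $K$ be a prosoluble normal $\pi'$-subgroup, and let $x$ be a $\pi$-element. Then a power of $x$ centralizes $K$.
\end{lemma}

\begin{proof}
A word $w(y,x)=[y,x^{d_1},\dots,x^{d_n}]$ vanishes for all $y$ in a coset $bH\subseteq K$, where $H$ is open in $K$ and normal in $G$. Choose $z=x^k$ centralizing $K/H$, with $k$ divisible by all the $d_s$. By coprimeness we may take $b\in C_K(z)$. Then the elements $g_s=x^{d_s}$ and $b_s$ of \eqref{rec} commute with $z$.

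Let $V$ be a finite chief factor of $G$ below $H$, written additively. The subgroup $W=[V,z]$ is invariant under all $g_s$ and $b_s$, and $C_W(z)=0$. In $V$, formula \eqref{rec} reads
$$h_s=h_{s-1}(g_s-b_s)=h_{s-1}\bigl(1-(g_s^{-1})^{b_{s-1}}\bigr)g_s.$$
Since $z$ is a power of $g_s$, the element $g_s$ has no nonzero fixed points on $W$. So each of these operators is injective on $W$. Their product is zero by \eqref{hn}, whence $W=0$. Thus $z$ centralizes $K/H$ and all these chief factors. By coprimeness it centralizes $K$.
\end{proof}

\begin{proposition}\label{height}
A profinite group $G$ satisfying $(\mathrm E_0)$ has finite length.
\end{proposition}

\begin{proof}
\emph{Step 1. For each odd prime $p$, the group $G$ has a finite characteristic series whose factors are pro-$p$, pro-$p'$ or semisimple.}

Let $D$ consist of the elements of $G$ that, in every finite quotient, centralize each $p$-chief factor and normalize each simple factor of each nonabelian chief factor of order divisible by $p$. This is a closed characteristic subgroup.

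Let $P$ be a Sylow $p$-subgroup of $G$. By Proposition \ref{prop} and Theorem \ref{global}, $P$ has a nilpotent normal subgroup $N$, of class $c$ say, with $P/N$ torsion. Let $m>c$ be a power of $p$, and let $z\in N$. Then $[u,_{c+1}z]=1$ for all $u\in P$. On a $p$-chief factor this gives $z^m-1=(z-1)^m=0$.

In a nonabelian chief factor of order divisible by $p$, take $u\ne1$ in one simple factor and in the image of $P$. If the $z$-orbit of that factor had length greater than $c+1$, then $[u,_{c+1}z]$ would have the nontrivial component $u^{z^{c+1}}$. So the orbit lengths, being powers of $p$, divide $m$. Thus $z^m\in D$. It follows that $G/D$ has torsion Sylow $p$-subgroups, and Theorem \ref{quoted}(b) applies to it.

Now let $\bar D$ be the image of $D$ in a finite quotient $\bar G$. Let $D_1$ be the centralizer in $\bar D$ of all chief factors of $\bar G$ of order divisible by $p$; it is $p$-nilpotent. Let $D_2/D_1$ be the soluble residual of $\bar D/D_1$. On each of the simple factors $S$ above, $D_2$ induces inner automorphisms, since $\mathrm{Out}(S)$ is soluble. As $D_2$ is normal in $\bar G$, it induces either the trivial group or all of $\mathrm{Inn}(S)$. So $D_2/D_1$ is a subdirect product of nonabelian simple groups, and hence is semisimple. Finally, $\bar D/D_2$ is soluble with central $p$-chief factors, so it is $p$-nilpotent. Thus $D$ has a series of the required kind with five factors, which completes Step 1.

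Refining repeatedly, for any finite set $\pi$ of odd primes we obtain a finite characteristic series of $G$ whose factors are pronilpotent, semisimple or $\pi'$-groups. To prove that $G$ has finite length, it is enough to do so for the $\pi'$-factors of one such series.

\emph{Step 2. The proposition holds if $G$ is a $2'$-group.}

Here $G$ is prosoluble. Some word $w=[y,x^{d_1},\dots,x^{d_n}]$ vanishes for all $x\in aH$ and $y\in bH$, where $H$ is open and normal. Let $\pi$ be the set of odd primes dividing $|G:H|d_1\cdots d_n$. We may choose $a,b$ in one Hall $\pi$-subgroup. Put $Q=\langle a,b\rangle$.

Let $K$ be a $\pi'$-factor of the series above. Passing to a quotient, we may assume that $K$ is a normal subgroup, and then $K\le H$. By Lemma \ref{coprime} the group $Q/C_Q(K)$ is torsion, and so it is finite by \cite{Z2}. For $u,v\in C_K(Q)$ we have
$$1=w(bv,au)=w(b,a)w(v,u)=w(v,u).$$
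The finite quotients of $C_K(Q)$ are soluble and have order prime to the $d_s$. This law therefore forces every element to act unipotently on their chief factors, so they are nilpotent. By Theorem \ref{quoted}(c), $K$ has finite length.

\emph{Step 3. The general case.}

Using Step 1 with $\pi=\{3,5\}$, we may assume that $G$ is prosoluble. Let $T$ be a Hall $2'$-subgroup. By Step 2, Proposition \ref{length} and Theorem \ref{global}, $T$ has a nilpotent normal subgroup $N$, of class $c$ say, with $T/N$ torsion. Now let $\pi$ be the finite set of primes involved in $T/N$. The Hall $\pi'$-subgroups of $T$ lie in $N$. Hence each $\pi'$-factor of the corresponding series of $G$ has Hall $2'$-subgroups that are nilpotent of class at most $c$.

In a finite soluble group the centre of a Hall $2'$-subgroup lies in $O_{2,2'}$, by \cite[Lemma 1.2.3]{HH}. By induction on $c$, the finite quotients of our $\pi'$-factors have Fitting height at most $2c+1$. The proposition follows.
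\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The subgroup $C_G(A)$ is contained in $X_A(G)$, so it satisfies $(\mathrm E_0)$. By Proposition \ref{height} it has finite length. Theorem \ref{quoted}(c), applied to the quotients of $G$ by $A$-invariant open normal subgroups, shows that $G$ has finite length. By Proposition \ref{length}, $G$ is locally virtually nilpotent, and Theorem \ref{global} finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{sinks}}]
We adapt an argument from \cite{KS3}. Let $x,y\in X_A(G)$. In both cases, some power $g$ of $x$ has a countable Engel sink $\mathcal E$ in a subgroup containing $x$ and $y$. For $t\in\langle g\rangle$ we have $[y^t,_ng]=[y,_ng]^t$. Hence the closed sets
$$\{t\in\langle g\rangle:[y,_ng]^t=s\},\qquad n\ge1,\ s\in\mathcal E,$$
cover $\langle g\rangle$. One of them contains a coset of some $\langle g^k\rangle$, and then $[[y,_ng],g^k]=1$. So Theorem \ref{main} applies.
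\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{finite}}]
There are finitely many groups $A$ of a given order, so we may fix $A$ and $w$. Let $G_1,G_2,\dots$ represent all isomorphism types of finite groups with an $A$-action satisfying the hypothesis. Put $\Gamma=\prod G_i$. Since $C_\Gamma(B)=\prod C_{G_i}(B)$, Theorem \ref{main} gives a nilpotent normal subgroup $N$ of $\Gamma$, of class $c$ say, with $\Gamma/N$ torsion.

Let $N_i$ be the projection of $N$ to $G_i$. The group $\prod G_i/N_i$ is a quotient of $\Gamma/N$, so it is torsion. Hence the exponents of its factors divide a common integer $e$. Then $G_i^e\le N_i$ has class at most $c$ for every $i$.
\end{proof}

\section{Proof of Theorem \ref{global} and Corollaries \ref{centre} and \ref{law}}

The following lemma transfers information from cosets of a subgroup to the subgroup itself, at the cost of one generator. It rests on Gasch\"utz's description of relation modules \cite{G}. A related use of two varying generators, to bound exponents of abelian sections, occurs in the proof of \cite[Lemma 2.3]{PY}. In the lemma all groups are abstract, $J^m$ is the subgroup generated by the $m$th powers in $J$, and class $0$ means trivial.

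\begin{lemma}\label{cosets}
Let $U$ be a finitely generated torsion-free nilpotent normal subgroup of finite index in a group $K$. Let $b_1,\dots,b_r\in K$ and $m\ge1$. Suppose that $\langle y_1,\dots,y_r\rangle^m$ is nilpotent of class at most $s$ whenever $y_i\in b_iU$ for all $i$. Then every subgroup of $U$ generated by $r-1$ elements has class at most $s$.
\end{lemma}

\begin{proof}
Choose a prime $\ell$ not dividing $m|K:U|$. The characteristic subgroups of $U$ of $\ell$-power index have trivial intersection. So it suffices to prove the conclusion when, instead, $K$ is finite and $U$ is a normal Sylow $\ell$-subgroup. By the Schur--Zassenhaus theorem we may change the $b_i$ within their cosets so that $Q=\langle b_1,\dots,b_r\rangle$ is an $\ell'$-group.

Take $r-1$ elements of $U$, let $W$ be generated by their $Q$-conjugates, and put $J=WQ$. Then $V=W/\Phi(W)$ is a quotient of the module $(\mathbb F_\ell Q)^{r-1}$. Let $F$ be free of rank $r$, and let $R$ be the kernel of the map $F\to Q$ sending the free generators to the $b_i$. The exact sequence
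$$0\to R/R'R^\ell\to(\mathbb F_\ell Q)^r\to\mathbb F_\ell Q\to\mathbb F_\ell\to0$$
and Maschke's theorem give $R/R'R^\ell\cong(\mathbb F_\ell Q)^{r-1}\oplus\mathbb F_\ell$.

Thus $F\to Q$ factors through a surjection onto an extension of $V$ by $Q$. This extension splits, so it is isomorphic over $Q$ to $J/\Phi(W)$. Therefore there are $y_i\in b_iW$ generating $J$ modulo $\Phi(W)$. Since $\Phi(W)\le\Phi(J)$, they generate $J$. Finally $W\le J^m$, because $\ell\nmid m$, and so $W$ has class at most $s$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{global}}]
In this proof, angle brackets denote abstract generation. Let $G$ be locally virtually nilpotent. Every finitely generated abstract subgroup of $G$ has a torsion-free nilpotent normal subgroup of finite index, which can be chosen inside any given open normal subgroup of $G$.

We first bound the nilpotency class. For positive integers $m,s$, the triples $(y_1,y_2,y_3)$ for which $\langle y_1,y_2,y_3\rangle^m$ has class at most $s$ form a closed set, since the condition is given by word equations. These sets cover $G\times G\times G$. So one of them contains $b_1H_0\times b_2H_0\times b_3H_0$ for an open normal subgroup $H_0$.

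Let $K$ be a finitely generated abstract subgroup containing $b_1,b_2,b_3$. Let $U\le K\cap H_0$ be torsion-free nilpotent, normal and of finite index in $K$. By Lemma \ref{cosets}, $U$ is $s$-Engel. By a theorem of Zelmanov \cite{Z1}, a torsion-free nilpotent $s$-Engel group has class at most some $c=c(s)$. Consequently, every finitely generated abstract subgroup of $G$ has a subgroup of finite index and class at most $c$.

Now apply Baire's theorem to $2(c+1)$ copies of $G$. We obtain a new integer $m$, an open normal subgroup $H$ and elements $b_{ij}$, where $0\le i\le c$ and $j=1,2$, such that
\begin{equation}\label{box}
\gamma_{c+1}\bigl(\langle y_{01},y_{02},\dots,y_{c1},y_{c2}\rangle^m\bigr)=1\quad\text{whenever all }y_{ij}\in b_{ij}H.
\end{equation}
Replacing $m$ by a multiple, we may assume that $|G:H|$ divides $m$. Put
$$Y_i=\{g^m: g\in\langle y_1,y_2\rangle,\ y_1\in b_{i1}H,\ y_2\in b_{i2}H\}\subseteq H,$$
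and let $M_i$ be the closure of $\langle Y_i\rangle$.

The set $Y_i$ is invariant under conjugation by $H$. It is even invariant under $G_i=\langle b_{i1},b_{i2}\rangle H$, because $G_i=\langle y_1,y_2\rangle H$ for every pair $y_1,y_2$ in the definition. So $M_i$ is normal in $G_i$.

The pairs belonging to different $i$ vary independently in \eqref{box}. Hence $[u_0,\dots,u_c]=1$ for all $u_i\in Y_i$. As the $Y_i$ are normal subsets of $H$, this gives $[M_0,\dots,M_c]=1$. Thus $M=\bigcap_iM_i$ is nilpotent of class at most $c$.

We claim that each $H/M_i$ is torsion. Given $h\in H$, let $K$ be the image of $\langle h,b_{i1},b_{i2}\rangle$ in $G_i/M_i$. Choose a torsion-free nilpotent normal subgroup $U$ of finite index in $K$, contained in $H/M_i$. By the definition of $M_i$, Lemma \ref{cosets} applies with $r=2$ and $s=0$. So $U=1$ and $K$ is finite, which proves the claim.

It follows that $H/M$ is torsion. Since $M$ is normal in $H$, it has finitely many conjugates in $G$. Their intersection $N$ is a nilpotent closed normal subgroup, and $G/N$ is torsion. Being locally virtually nilpotent, $G/N$ is locally finite.
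\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{centre}}]
Take $N$ as in Theorem \ref{global}, of class $c$. It suffices to show, by induction on $j$, that each $x\in Z_j(N)$ has a power in $Z_j(G)$. This is trivial for $j=0$.

For $j\ge1$ work in $\bar G=G/Z_{j-1}(G)$. Given $g\in G$, choose $k$ with $g^k\in N$. Then $[x,g^k]\in Z_{j-1}(N)$, so its image in $\bar G$ has finite order by induction. Let $K$ be the abstract subgroup generated by $\bar x$ and $\bar g$, which is nilpotent. Centralizers in torsion-free nilpotent groups are isolated, so $K$ is abelian modulo its finite torsion subgroup. Hence $K/Z(K)$ is finite, and $\bar g$ centralizes a power of $\bar x$.

Thus the ascending sequence of subgroups $C_{\bar G}(\bar x^{\,n!})$ covers $\bar G$. One of them equals $\bar G$, as required.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{law}}]
By \cite[Theorem 1.1]{PY}, the quotient $G/N$ in Theorem \ref{main} has finite exponent $e$. So $G^e\le N$ is nilpotent.

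A profinite Engel group $G$ is locally nilpotent \cite{WZ}. By Corollary \ref{centre} and \cite{PY}, some $G/Z_c(G)$ has finite exponent. Its two-generator subgroups are finite and nilpotent, and they have bounded order by the solution of the restricted Burnside problem. So their classes are at most some $k$, and $G$ is $(k+c)$-Engel.
\end{proof}

\end{document}
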